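# A short proof that Tchernev's T-complex is a resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tchernev attached to every linear map $\phi:k^S\to W$ a canonical complex resolving $\ker\phi$, and used it to extend Taylor's resolution to all finitely generated multigraded modules. We give a short, self-contained proof of his theorem over an arbitrary field. We show that the dual of his complex consists of polynomial-valued top forms on the coordinate sections of $\ker\phi$, with differential $\sum_b\phi(e_b)\,x_b\wedge{}$. In this model, $d^2=0$ follows from antisymmetry and exactness follows by reduction modulo one vector. No structure theory of matroids is needed.

## 1. The theorem

Let $k$ be a field, $S$ a finite set, and $\phi:k^S\to W$ a linear map to a finite-dimensional space. Put $v_a=\phi(e_a)$, $K=\ker\phi$ and $P=\operatorname{Sym}W$. For $I\subseteq S$ put
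$$U_I=\operatorname{span}\{e_a:a\in I\},\qquad V_I=\phi(U_I),\qquad K_I=K\cap U_I .$$
Write $\phi|I$ for the restriction of $\phi$ to $U_I$, and write $\phi$ also for the induced maps on exterior powers. The top exterior power of $X$ is $\det X$. If $s$ generates $\det X$, then $s^*$ is the dual generator of $\det X^*$.

### Tchernev's construction

We recall the definitions of [T, §§2–5, 7]. A *circuit* is a minimal subset of $S$ indexing dependent vectors. A *T-flat* is a nonempty union of circuits. The *level* of $I$ is $\ell_I=\dim K_I-1$. Write $J\lessdot I$ if $J\subset I$ are T-flats with $\ell_J=\ell_I-1$.

The *multiplicity space* $S_I\subseteq\operatorname{Sym}^{\ell_I}W$ of a T-flat $I$ is $k$ if $\ell_I=0$. Otherwise it is
$$S_I=\sum_{J\lessdot I}(V_{I\setminus J}\cap V_J)\cdot S_J. \tag{1}$$
Set
$$T_I=S_I^*\otimes\det U_I\otimes\det V_I^*,\qquad T_n=\bigoplus_{I\text{ a T-flat of level }n}T_I .$$

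For $J\lessdot I$ and $D=I\setminus J$, define $\phi^{IJ}:T_I\to T_J$ as follows. It is zero if $D$ is dependent. Otherwise $V_D\cap V_J$ is a line $kw$, by a dimension count. Choose generators $e_D$, $e_J$, $s$ of $\det U_D$, $\det U_J$, $\det V_J$, and write $\phi(e_D)=w\wedge q$ with $q\in\bigwedge^{|D|-1}V_D$. Then $q\wedge s$ generates $\det V_I$, and
$$\phi^{IJ}\big(\lambda\otimes(e_D\wedge e_J)\otimes(q\wedge s)^*\big)=\lambda(w\,\cdot)\otimes e_J\otimes s^*. \tag{2}$$
This is the composite of canonical maps in [T, Definition 4.2], evaluated on generators. For $n\ge1$, the map $\phi_n:T_n\to T_{n-1}$ has components $(-1)^{|J|}\phi^{IJ}$.

For a circuit $I$ and $a\in I$, define $\phi^{I,a}:T_I\to ke_a$ by
$$\phi^{I,a}\big(1\otimes(e_a\wedge u)\otimes\phi(u)^*\big)=e_a, \tag{3}$$
where $u$ generates $\det U_{I\setminus a}$. The map $\phi_0:T_0\to k^S$ has components $-\phi^{I,a}$. This gives the *augmented T-complex*
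$$\cdots\longrightarrow T_2\xrightarrow{\phi_2}T_1\xrightarrow{\phi_1}T_0\xrightarrow{\phi_0}k^S\xrightarrow{\ \phi\ }W. \tag{4}$$

Now let $R=k[t_1,\dots,t_m]$ have its standard $\mathbb Z^m$-grading. Let $\Phi:F_1\to F_0$ be a finite free multigraded presentation of a module $L$, and let $S$ be a homogeneous basis of $F_1$. Setting every $t_i=1$ turns $\Phi$ into a map $\phi:k^S\to W$. Let $\deg I$ be the componentwise maximum of the degrees of the elements of $I$. The *T-resolution* is
$$\cdots\longrightarrow R\otimes T_1\longrightarrow R\otimes T_0\longrightarrow F_1\xrightarrow{\ \Phi\ }F_0. \tag{5}$$
Here $T_I$ is placed in degree $\deg I$. The components $T_I\to T_J$ and $T_I\to ke_a$ of (4) are multiplied by $t^{\deg I-\deg J}$ and $t^{\deg I-\deg a}$, respectively.

**Theorem 1** (Tchernev [T]).

(a) *The sequence (4) is an exact complex. Thus $T_\bullet$ resolves $\ker\phi$, and (4) resolves $\operatorname{coker}\phi$.*

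(b) *The sequence (5) is a finite multigraded free resolution of $L$.*

(c) *The dimension of $S_I$ depends only on the matroid of $(v_a)_{a\in I}$. Hence the length of $T_\bullet$ and the dimensions of its terms are matroid invariants.*

### Previous work

When the matroid is uniform, (4) is the Buchsbaum–Rim complex [BR], and (5) is the resolution of Charalambous and Tchernev [CT], which includes Taylor's [Ta]. To my knowledge, the only previous proof of the general case is the original one, which occupies §§8–16 of [T].

Using Theorem 1, Beecher [B] identified $\dim S_I$ with Crapo's beta invariant and found a basis of $S_I$. Perling [P] computed the Betti numbers of reflexive modules attached to hyperplane arrangements, and Everitt and Turner [ET1, ET2] computed related sheaf homology. These computations also produce beta invariants, but they do not treat the explicit spaces (1) and maps (2).

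### What is new

The new ingredients are the model (6) for the dual of the T-complex and the resulting description (7) of the kernel of reduction modulo a vector. They replace the parts of the original proof as follows.

| In [T] | Here |
|---|---|
| Theory of T-parts, minors and connected T-flats (§§8–10, 16) | Not needed |
| Proof that $d^2=0$, using ordered bases and $3\times3$ minors (§12) | Antisymmetry (Lemma 2) |
| Construction of a chain map for contraction (§§11, 13, 14) | Set $v_a=0$ in (6) |
| Joint induction on three statements, using Buchsbaum–Rim exactness and reductions to connected matroids with singleton T-parts (§15) | Identity (7), valid for every nonzero $v_a$ |

The idea of inducting by contracting one element is Tchernev's. Step 3 below is a dual form of his use of the injectivity of the top differential. The short deductions of (b) and (c) from (a) follow [T] and [B]. No result from the cited papers is used in the proof.

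Sections 2 and 3 construct an exact complex without reference to T-flats. Section 4 identifies its dual with Tchernev's complex, including the signs, and Section 5 finishes the proof. Section 6 shows that the same argument resolves every exterior power of $\ker\phi$.

## 2. A complex of forms

Let $x_b\in K^*$ be the $b$-th coordinate function. The definition of $K$ says that
$$\sum_{b\in S}v_b\otimes x_b=0\quad\text{in }W\otimes K^*.$$

Call a nonzero subspace of the form $K_I$ a *flat*. For a flat $X$ put
$$\operatorname{supp}X=\{b:x_b|_X\neq0\},\qquad X_b=X\cap\ker x_b .$$
Then $X=K_{\operatorname{supp}X}$ and $(K_I)_b=K_{I\setminus b}$. Define
$$\Omega^0=K^*,\qquad \Omega^p=\bigoplus_{X\text{ a flat of dimension }p}P\otimes\det X^*\quad(p\ge1),$$
and write $f_X$ for the component of $f$ at $X$.

Define $d:\Omega^0\to\Omega^1$ by restriction: $(d\xi)_X=\xi|_X$. For $f\in\Omega^p$ with $p\geq 1$, and a flat $X$ of dimension $p+1$, put
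$$(df)_X=\sum_{b\in\operatorname{supp}X}v_b\;x_b\wedge f_{X_b}. \tag{6}$$
To form $x_b\wedge f_{X_b}$, extend $f_{X_b}$ to a $P$-valued $p$-form on $X$ and multiply by $x_b|_X$. Two extensions differ by a multiple of $x_b$, so the result is well defined. The map $x_b\wedge:\det X_b^*\to\det X^*$ is an isomorphism.

**Lemma 2.** $d^2=0$.

*Proof.* For $\xi\in K^*$ we have $(dd\xi)_X=\big(\sum_b v_bx_b\big)\wedge\xi|_X=0$. For $f\in\Omega^p$ with $p\ge1$,
$$(ddf)_X=\sum_{(b,c)}v_bv_c\;x_b\wedge x_c\wedge f_{X_b\cap X_c},$$
summed over the ordered pairs for which $x_b|_X$ and $x_c|_X$ are linearly independent. The terms $(b,c)$ and $(c,b)$ cancel. ∎

Let $C=C(\phi)$ be the subcomplex obtained from $K^*$ by repeatedly applying $d$ and taking components. That is, $C^0=K^*$, and for $p\ge1$,
$$C^p=\bigoplus_{\dim X=p}C_X,\qquad C_X=\{(dg)_X:g\in C^{p-1}\}.$$
In particular, $C_X=X^*$ when $X$ is a line.

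This construction is local. If $X=K_I$ is a flat, then the flats of $\phi|I$ are the flats $Y\subseteq X$, and (6) shows that $C_Y$ is the same for $\phi|I$ as for $\phi$. Hence
$$C|_X:=C(\phi|I)$$
is a quotient complex of $C$. The quotient map is restriction $K^*\to X^*$ in degree $0$. In positive degrees it discards the components at flats not contained in $X$.

## 3. Exactness

**Theorem 3.** *The complex $0\to C^0\to C^1\to C^2\to\cdots$ is exact.*

*Proof.* Use induction on $|S|$. If $\phi=0$, then $K=k^S$ and the one-dimensional flats are the coordinate axes. So $C^0\to C^1$ is an isomorphism, and $C^p=0$ for $p\ge2$.

Otherwise choose any $a$ with $v_a\ne0$. Let $\bar\phi:k^{S\setminus a}\to W/kv_a$ be the induced map, and put $\bar C=C(\bar\phi)$. By induction, $\bar C$ and all the complexes $\bar C|_X$ are exact.

**Step 1: reduction modulo $v_a$.** Forgetting the $a$-th coordinate identifies $K$ with $\ker\bar\phi$. Under this identification, the flats of $\bar\phi$ are the flats of $\phi$ that can be written as $K_I$ with $a\in I$. Call these flats *old* and the others *new*.

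Define $\pi:\Omega(\phi)\to\Omega(\bar\phi)$ to be the identity in degree $0$. In positive degrees, let it discard the new components and reduce the old ones modulo $v_a$.

The map $\pi$ commutes with $d$. Indeed, for old $X$, the term $b=a$ in (6) vanishes modulo $v_a$, and in every other term $X_b$ is old. If $\pi C^{p-1}=\bar C^{p-1}$, the definition of $C_X$ therefore gives $\pi C_X=\bar C_X$ for each old $X$ of dimension $p$. So $\pi$ restricts to a surjection of complexes
$$\pi:C\to\bar C.$$

**Step 2: an exact subcomplex.** Let $Y=K_J$ be new. Then $a\notin J$, and the old flat $Y^+=K_{J\cup a}$ differs from $Y$. Hence $Y=(Y^+)_a$ is a hyperplane in $Y^+$, and $Y^+$ determines $Y$.

Take $J=\operatorname{supp}Y$. Then every old flat containing $Y$ contains $Y^+$, so $Y^+$ is the only old flat in which $Y$ is a hyperplane. Also $(Y^+)_b\neq Y$ for $b\ne a$, since $(Y^+)_b$ is old. Thus for $f\in C_Y$, the old part of $df$ is
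$$\gamma f=v_a\,x_a\wedge f\in C_{Y^+}.$$

Put $N=\bigoplus_{Y\text{ new}}C_Y$. The map $\gamma:N\to C$ is injective, because $P$ is a domain and $Y\mapsto Y^+$ is injective. Consider the subcomplex
$$A=N+dN=\bigoplus_{Y\text{ new}}\big(C_Y\oplus\gamma C_Y\big).$$
The second expression shows that $A$ contains all components of its elements. Moreover, $A$ is exact. If $f,g\in N$ and $f+dg$ is a cocycle, then $df=0$, so $\gamma f=0$, so $f=0$.

**Step 3: the kernel.** We claim that
$$\ker\pi=A. \tag{7}$$
Since $\pi N=0$, we have $A\subseteq\ker\pi$. We prove the reverse inclusion by induction on the degree $p$. It holds for $p\le1$, because $\pi$ is injective on $C^0$ and on $C_X=X^*$ for each old line $X$.

Let $p\ge2$. Since $\pi$ acts componentwise, it suffices to treat $f\in C_X$ with $X$ old of dimension $p$ and $\pi f=0$. Write $f=(dg)_X$ with $g\in C^{p-1}$.

The image of $g$ in $\bar C|_X$ is a cocycle, since its differential is $\pi f=0$. The complex $\bar C|_X$ is exact, and $C\to\bar C\to\bar C|_X$ is surjective. After subtracting a coboundary from $g$, we may therefore assume that its image in $\bar C|_X$ is zero. Now discard the components of $g$ at flats not contained in $X$. Neither change affects $(dg)_X$, and after both we have $\pi g=0$.

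By induction on the degree, $g\in A$. Hence $dg\in A$, and so does its component $f$. This proves (7).

We now have a short exact sequence $0\to A\to C\to\bar C\to0$ with $A$ and $\bar C$ exact. Hence $C$ is exact. ∎

## 4. The dual of $C$ is the T-complex

**Proposition 4.** *The map $\phi_0$ takes values in $K$, and the sequence*
$$\cdots\to T_2\xrightarrow{\phi_2}T_1\xrightarrow{\phi_1}T_0\xrightarrow{-\phi_0}K\to0$$
*is isomorphic to the dual of $C$.*

*Proof.* **The indexing sets.** An element $b\in I$ belongs to the support of $K_I$ exactly when $v_b\in V_{I\setminus b}$, that is, when $b$ lies in a circuit inside $I$. So $I\mapsto K_I$ and $X\mapsto\operatorname{supp}X$ are inverse, inclusion-preserving bijections between T-flats and flats. Level $n$ corresponds to dimension $n+1$.

**The spaces.** Let $J\lessdot I$, $n=\ell_I$ and $D=I\setminus J$. Put $X=K_I$ and $Y=K_J$. Choose a generator $\kappa$ of $\det Y$ and a vector $z\in X\setminus Y$. Write $z=z_D+z_J$ with $0\neq z_D\in U_D$ and $z_J\in U_J$, and put
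$$w=\phi(z_D)=-\phi(z_J).$$
If $y\in U_D$ and $y'\in U_J$ satisfy $\phi(y)=\phi(y')$, then $y-y'\in X=kz+Y$, so $y\in kz_D$. It follows that $V_D\cap V_J=kw$. Taking $y'=0$ also shows that $w=0$ exactly when $D$ is dependent.

For $b\in I$, we have $X_b=Y$ exactly when $b\in D$. So for $f\in C_Y$, formula (6) gives
$$(df)_X(z\wedge\kappa)=\sum_{b\in D}v_b\,x_b(z)\,f(\kappa)=w\,f(\kappa).$$
Comparison with (1) shows, by induction on the level, that $C_{K_I}=S_I\otimes\det K_I^*$. The dual of $C$ therefore has summands $S_I^*\otimes\det K_I$, and its differential has components
$$\partial^{IJ}\big(\lambda\otimes(z\wedge\kappa)\big)=\lambda(w\,\cdot)\otimes\kappa. \tag{8}$$
Its last map is the sum of the inclusions $K_I\subseteq K$ over the circuits $I$.

The sequence $0\to K_I\to U_I\to V_I\to0$ gives the standard isomorphism
$$\det K_I\cong\det U_I\otimes\det V_I^*,\qquad \theta\mapsto(\theta\wedge u)\otimes\phi(u)^*, \tag{9}$$
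where $u\in\bigwedge^{\dim V_I}U_I$ is any element with $\phi(u)\ne0$. This identifies $S_I^*\otimes\det K_I$ with $T_I$.

**The maps.** Let $I$ be a circuit, $z\in K_I$ and $a\in I$. If $u$ generates $\det U_{I\setminus a}$, then $z\wedge u=x_a(z)\,e_a\wedge u$. By (3) and (9), $\phi^{I,a}(z)=x_a(z)e_a$. Thus $-\phi_0$ is the inclusion on $K_I$.

Return to $J\lessdot I$ with the notation above. If $D$ is dependent, then $\phi^{IJ}=0=\partial^{IJ}$. Otherwise choose the generators in (2) as
$$e_D=z_D\wedge u',\qquad e_J=\kappa\wedge u,\qquad q=\phi(u'),\qquad s=\phi(u),$$
with $u'\in\bigwedge^{|D|-1}U_D$ and $u\in\bigwedge^{\dim V_J}U_J$. Since $\kappa$ has degree $n$ and $z_J\wedge e_J=0$, the isomorphism (9) sends $z\wedge\kappa$ to
$$(z\wedge\kappa\wedge u'\wedge u)\otimes(q\wedge s)^*=(-1)^{n(|D|-1)}(e_D\wedge e_J)\otimes(q\wedge s)^*.$$
Comparing (2) with (8), we find in both cases that the component of $\phi_n$ is
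$$(-1)^{|J|}\phi^{IJ}=(-1)^{|J|+n(|D|-1)}\,\partial^{IJ}.$$

Put $\sigma_I=(-1)^{\ell_I|I|+\ell_I(\ell_I+1)/2}$. The exponent in $\sigma_I\sigma_J$ is
$$n|I|+(n-1)|J|+n^2\equiv|J|+n(|D|-1)\pmod 2,$$
and $\sigma_I=1$ for circuits. Multiplying each $T_I$ by $\sigma_I$ therefore gives the required isomorphism. ∎

## 5. Proof of Theorem 1

**(a)** By Lemma 2, Theorem 3 and Proposition 4, the sequence $\cdots\to T_1\to T_0\to K\to0$ is an exact complex. Splicing it with $0\to K\to k^S\to W$ gives (4).

**(b)** Fix $\alpha\in\mathbb Z^m$ and put $I_\alpha=\{a\in S:\deg a\le\alpha\}$. Then $\deg I\le\alpha$ exactly when $I\subseteq I_\alpha$. The space $T_I$ and the maps leaving it depend only on $\phi|I$.

On the degree-$\alpha$ part of a multigraded free module, setting every $t_i=1$ is injective, with image spanned by the generators of degree at most $\alpha$. This substitution identifies the degree-$\alpha$ part of (5) with the sequence (4) for $\phi|I_\alpha$, except that $W$ is replaced by a subspace containing $V_{I_\alpha}$. By (a), it is an exact complex. Hence (5) is a free resolution of $\operatorname{coker}\Phi=L$. It is finite because $T_n=0$ for $n\ge\dim K$.

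**(c)** Put $S_J=0$ when $J$ is not a T-flat. For every $I\subseteq S$, part (a) applied to $\phi|I$ gives $\dim K_I=\sum_{J\subseteq I}(-1)^{\ell_J}\dim S_J$. By inclusion–exclusion,
$$\dim S_I=(-1)^{\ell_I}\sum_{J\subseteq I}(-1)^{|I\setminus J|}\big(|J|-\dim V_J\big).$$
The right side depends only on the matroid of $(v_a)_{a\in I}$. ∎

## 6. Exterior powers

The proof gives more with no further work. Fix $j\ge1$. For T-flats $I$ with $\dim K_I\ge j$, define $S_I^{(j)}$ by the recursion (1), starting from $S^{(j)}_I=k$ when $\dim K_I=j$.

**Theorem 5.** *With sums taken over T-flats, the sequence*
$$\cdots\to\bigoplus_{\dim K_I=j+1}\big(S^{(j)}_I\big)^*\otimes\det K_I\to\bigoplus_{\dim K_I=j}\det K_I\to{\textstyle\bigwedge^jK}\to0$$
*is an exact complex. The last map is induced by the inclusions $K_I\subseteq K$, and the others are given by (8).*

*Proof.* In Sections 2 and 3, use only flats of dimension at least $j$. Replace the bottom term $K^*$ by $\bigwedge^jK^*$, placed in degree $j-1$ and mapping to the $j$-dimensional flats by restriction. Those sections use only three facts about the bottom term, and all three still hold:

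1. $\big(\sum_bv_bx_b\big)\wedge\xi=0$ for every $\xi\in\bigwedge^jK^*$.
2. Restriction $\bigwedge^jK^*\to\bigwedge^jX^*$ is surjective. In particular, $C_X=\det X^*$ when $\dim X=j$.
3. For $\phi=0$, restriction $\bigwedge^j(k^S)^*\to\bigoplus_{|I|=j}\det U_I^*$ is an isomorphism.

The induction in Step 3 now starts with degrees $j-1$ and $j$. So the resulting complex is exact, and the computation leading to (8) identifies its dual with the displayed sequence. ∎
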